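# Subexponential Algorithms for Partial Cover Problems beyond Excluded Minors

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a partial cover problem one chooses $k$ sets so as to cover at least $t$ elements. Amini, Fomin and Saurabh proved that the main graph problems of this kind are fixed parameter tractable on graphs excluding a minor. They asked whether Partial Dominating Set can be solved in time $2^{o(k)}n^{O(1)}$ on planar graphs. The known positive answer rests on small separators.

We show that small separators are not needed. On every graph class of bounded expansion, every covering problem with bounded radius and concave, eventually linear utilities can be solved in time $2^{O(k\log\log k/\sqrt{\log k})}$ times a polynomial. This includes Weighted Partial-$(k,r,t)$-Center for fixed $r$. Unless FPT $=$ W[1], concavity is exactly the condition on the utility that allows a subexponential algorithm. We also solve the unweighted Partial-$(k,r,t)$-Center problem on *all* graphs in time $2^{o(t)}n^{O(1)}$, improving the $2^t$ bound of Koutis and Williams. Our main new tool is a sparsification theorem, which confines an optimal solution to one of $2^{\varepsilon k}$ sets of $O_\varepsilon(k)$ vertices. The sparsified instances are solved with the recent algorithm that refutes the Exponential Time Hypothesis.

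## 1 Introduction

A covering problem asks for few sets that together contain every element of a universe. When the budget is fixed, or some elements are outliers, the natural question is how many elements $k$ sets can cover. On graphs this gives Partial Vertex Cover (PVC), where $k$ vertices should touch $t$ edges, and Partial Dominating Set (PDS), where they should dominate $t$ vertices. Both are special cases of Weighted Partial-$(k,r,t)$-Center, where $k$ balls of radius $r$ should cover vertices of total weight $t$. With parameter $k$, all three are W[1]-hard on general graphs.

Amini, Fomin and Saurabh [1] introduced *implicit branching*, in which one guesses how many solution vertices lie in a set without guessing which. They used it to show that these problems are fixed parameter tractable (FPT) on graphs of bounded local treewidth and on $H$-minor-free graphs. For planar PDS they obtained time $2^{O(k)}n^{O(1)}$ and asked whether this is optimal. Fomin, Lokshtanov, Raman and Saurabh [6] answered with time $2^{O(\sqrt k)}n^{O(1)}$ on apex-minor-free graphs. PDS was later shown to be FPT on classes of bounded expansion [4] and on nowhere dense classes [3], by methods that do not give subexponential bounds. With parameter $t$, PDS is FPT on all graphs [9], and Koutis and Williams [11] solved it in randomized time $2^tn^{O(1)}$.

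Until recently, subexponential time was not expected even on cubic graphs, because of the Exponential Time Hypothesis (ETH). Two preprints of October 2026 refute this hypothesis [2, 15]. Gaspers [7] extended their algorithms to all constraint systems of linear total size. Subexponential algorithms have followed for Vertex Cover [12], for Dominating Set on graphs of bounded degree [7], and for covering and packing with small sets [7, 10].

For partial covering with large sets the difficulty is the one identified in [1]: a solution of size $k$ says nothing about the structure of the input. The solution may ignore most of the graph, and it may cover far more than $k$ elements. Bounds in terms of the number of covered elements are therefore of no help.

**Our Approach and Results.** Throughout, let
$$\varphi(k)=k\log\log k/\sqrt{\log k}.$$
Our main result (Theorem 3) solves Weighted Partial-$(k,r,t)$-Center in time $2^{O(\varphi(k))}$ times a polynomial, for every fixed $r$ and every class of bounded expansion. Such classes include all classes that exclude a minor or a topological minor, and they may contain expanders. The theorem allows each element to have its own concave, eventually linear utility for being covered several times.

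Consider first PDS on graphs of bounded degree, and list the vertices by decreasing degree. A solution has a reason to skip a vertex in favour of a later one only if the skipped vertex is close to another solution vertex. Hence some optimal solution lies among the first $O(k)$ entries.

With unbounded degrees, one chosen vertex can spoil any number of candidates. These candidates must then be ranked again, with the common part of their coverage discounted. We therefore build a separate list for every small set of vertices that candidates can have in common. A solution may go deep into a single list. The key fact (Lemma 3) is that its *total* depth over all lists is $O(k)$. So only a few lists are used deeply, and we can branch implicitly on their approximate depths without identifying any solution vertex. This gives the sparsification theorem of Section 3.2. In Section 3.3 we turn each sparsified instance into a small constraint system.

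In Section 4 we solve the unweighted problem on arbitrary graphs, for arbitrary $r$, in time $2^{O(\varphi(t))}n^{O(1)}$ (Theorem 4). In Section 5 we prove a dichotomy (Theorem 5): assuming FPT $\ne$ W[1], a fixed, eventually linear utility admits subexponential algorithms on all classes of bounded expansion if and only if it is concave.

Several ingredients come from earlier work.

- Exchange arguments on an earliest optimal solution were applied to partial covering in [6].
- Our lists use the greedy step from the proof of the Erdős–Rado sunflower lemma.
- Koana, Kumabe and Nederlof [10] confine a canonical solution to containers and then solve a sparse constraint system. Their container bound depends exponentially on the size of the sets, whereas ours is independent of it. Lemma 4 adapts their block encoding.
- The subexponential evaluation of constraint systems (Theorem 1) is used as a black box.

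Finally, there are limits to any extension. PDS is W[1]-hard on 2-degenerate graphs [8], so bounded expansion cannot be replaced by bounded degeneracy. Also, 3-SAT with $m$ clauses reduces to Dominating Set on graphs of bounded degree with $O(m)$ vertices. Replacing $\varphi(k)$ by $k^{1-\varepsilon}$ would thus solve 3-SAT in time $2^{O(m^{1-\varepsilon})}$.

## 2 Preliminaries

Let $G=(V,E)$ be a graph on $n$ vertices with distance function $d$. We write $B_j(v)=\{u \mid d(u,v)\le j\}$, $N[v]=B_1(v)$ and $N[X]=\bigcup_{x\in X}N[x]$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. Logarithms are binary. Arguments of $\varphi$ are assumed to be at least 16, as smaller parameters are handled by exhaustive search. All our algorithms are deterministic.

**Definition 1 (Weak reachability)** *Let $<$ be a linear order on $V$. The set $\mathrm{WR}_j[v]$ consists of all $u$ for which some walk of length at most $j$ from $v$ to $u$ has $u$ as its least vertex. In particular $v\in \mathrm{WR}_j[v]$.*

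A class has *bounded expansion* if, for every $j$, the graphs obtained from subgraphs of its members by contracting disjoint connected subgraphs of radius at most $j$ have bounded average degree [14]. We use the following characterization.

**Proposition 1 (Zhu [16], Dvořák [5])** *A class $\mathscr G$ has bounded expansion if and only if for every $j$ there is a constant $c$ such that every $G\in\mathscr G$ has an order with $|\mathrm{WR}_j[v]|\le c$ for all $v$. For such a class and fixed $j$, an order with this property, for a possibly larger constant, can be computed in linear time.*

**Definition 2 (Ring CSP)** *An instance over a commutative ring $\mathcal R$ consists of variables with finite domains, and constraints. A constraint is a function from the assignments of a set of variables, its scope, to $\mathcal R$. Its* width *is the logarithm of the number of these assignments. The* partition function *is the sum, over all assignments, of the product of the constraints.*

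**Theorem 1 (Gaspers [7, Theorem 27], extending [2, 15])** *If the widths of the constraints are at most $B$ and sum to $L$, then the partition function can be computed with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations, in addition to those needed to read the input. A ring operation or an evaluation of a constraint counts as one operation.*

## 3 Subexponential Algorithms on Graphs of Bounded Expansion

### 3.1 The Problem and the Steps of the Algorithm

Fix integers $r,q\ge1$. We work with the following problem.

> Concave Coverage: We are given a graph $G$, an integer $k\le n$ and a set of *clients*. A client $a$ has a location $y_a\in V$, a radius $r_a\in\{0,\dots,r\}$ and integers $\gamma_a(0)\ge\gamma_a(1)\ge\dots\ge\gamma_a(q)$. For $i>q$ put $\gamma_a(i)=\gamma_a(q)$. A vertex $v$ *serves* $a$ if $d(v,y_a)\le r_a$. Let $n_a(X)$ be the number of vertices of $X$ that serve $a$. Find a set $X$ of $k$ vertices maximizing
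> $$f(X)=\sum_a\ \sum_{0\le i<n_a(X)}\gamma_a(i).$$

Let $W=\sum_a\big(1+\sum_{i\le q}|\gamma_a(i)|\big)$.

A client of radius $r$ with sequence $(w(y),0)$ at every vertex $y$ gives Weighted Partial-$(k,r,t)$-Center with non-negative integer weights $w$. The sequence $(1,\dots,1,0)$ rewards multiple coverage up to a threshold. Clients of radius 0 assign arbitrary prices to vertices, and so can forbid them. For PVC, subdivide every edge, forbid the new vertices, and put a client of radius 1 with sequence $(1,0)$ on each of them. The sequence $(1,-1)$ gives Max $(k,n-k)$-Cut instead. Subdividing edges preserves bounded expansion.

Fix an order with $|\mathrm{WR}_{4r}[v]|\le c$ for all $v$. In this section, constants may depend on $r$, $q$ and $c$, but the degrees of polynomials in $n+W$ do not. Put
$$A(v)=\mathrm{WR}_{2r}[v],\qquad A^+(v)=\mathrm{WR}_{4r}[v].$$
A solution is *canonical* if it is optimal and, subject to this, minimizes the sum of the positions of its vertices in the order. The algorithm has four steps.

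**(T1)** For each small set $C$ that arises, rank the vertices $v$ with $C\subseteq A(v)$ by the value of the clients they serve without passing through $C$. Turn the rankings into a list $\Lambda(C)$.

**(T2)** Guess roughly how deep a canonical solution goes into each list. This yields a *container* $R$, slightly larger than $k$, that includes the solution.

**(T3)** On subsets of $R$, write $f$ as a sum of local terms, only $O(k)$ of which are non-zero for any one solution.

**(T4)** Encode these terms by a Ring CSP of total width $O(k\log\log k)$, and apply Theorem 1.

### 3.2 Sparsification by Implicit Branching

We start with three standard properties of weak reachability.

**Lemma 1**

*(a) The least vertex of a walk of length at most $2r$ from $v$ to $v'$ belongs to $A(v)\cap A(v')$.*

*(b) If $u,u'\in A(v)$ and $u\le u'$, then $u\in A^+(u')$.*

*(c) For every $Y\subseteq V$, at most $2^c|Y|$ non-empty subsets of $Y$ are contained in a set of the form $A(v)$.*

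**Proof:** For (a), split the walk at its least vertex. For (b), follow the walk witnessing $u'\in A(v)$ backwards, and then the walk witnessing $u\in A(v)$. The result has length at most $4r$ and least vertex $u$. By (b), a set counted in (c) is a subset of $A^+(u')$, where $u'\in Y$ is its greatest vertex. This gives (c). □

Let $C\subseteq V$. A *profile* on $C$ is a map $\pi:C\to\{0,\dots,r,\infty\}$. The profile $\pi_C(v)$ of a vertex $v$ sends $u$ to $d(v,u)$ if this is at most $r$, and to $\infty$ otherwise. A profile $\pi$ *reaches* a client $a$ if $\pi(u)+d(u,y_a)\le r_a$ for some $u\in C$. A vertex serves every client that its profile reaches. Let $P_C(v)$ be the set of the other clients that $v$ serves.

A *context* on $C$ is a map $\sigma$ from profiles to $\{0,\dots,q\}$. The context $\sigma_C(X')$ of a set $X'$ sends $\pi$ to the number of vertices of $X'$ with profile $\pi$, truncated at $q$. Let $\sigma[a]$ be the sum of $\sigma(\pi)$ over the profiles $\pi$ that reach $a$. The *key* of a vertex $v$ is
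$$\kappa_{C,\sigma}(v)=\sum_{a\in P_C(v)}\gamma_a(\sigma[a]).$$

The next lemma is the only place where concavity is used.

**Lemma 2** *Let $x,v\notin X'$ satisfy $\pi_C(x)=\pi_C(v)$, and let $\sigma=\sigma_C(X')$. If $A(v)\cap A(x')\subseteq C$ for all $x'\in X'$, then*
$$f(X'+v)-f(X'+x)\ \ge\ \kappa_{C,\sigma}(v)-\kappa_{C,\sigma}(x).$$

**Proof:** Adding a vertex to $X'$ changes $f$ by the sum of $\gamma_a(n_a(X'))$ over the clients $a$ that it serves. Clients reached by the common profile contribute equally for $v$ and $x$. So the left side equals
$$\sum_{a\in P_C(v)}\gamma_a(n_a(X'))-\sum_{a\in P_C(x)}\gamma_a(n_a(X')).$$
Let $\nu_a$ be the number of vertices of $X'$ whose profile reaches $a$. Then $\min(q,\nu_a)=\min(q,\sigma[a])$, and hence $\gamma_a(\nu_a)=\gamma_a(\sigma[a])$. Since $\nu_a\le n_a(X')$ and $\gamma_a$ is non-increasing, the second sum is at most $\kappa_{C,\sigma}(x)$.

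It remains to show that $\nu_a=n_a(X')$ for $a\in P_C(v)$. Suppose that $x'\in X'$ serves $a$. Join a shortest path from $v$ to $y_a$ with a shortest path from $y_a$ to $x'$. By Lemma 1(a), the least vertex $u$ of this walk is in $A(v)\cap A(x')\subseteq C$. If $u$ were on the first path, then $\pi_C(v)$ would reach $a$, contrary to $a\in P_C(v)$. So $u$ is on the second path, and $\pi_C(x')$ reaches $a$. □

We now construct the lists and bound the total depth to which a solution uses them.

**Lemma 3** *There are a constant $\beta$ and a polynomial time algorithm that, given $C\subseteq V$ with $|C|<c$, computes a list $\Lambda(C)$ of vertices outside $C$, such that the following holds. For every canonical solution $X$ there are integers $p(C)\ge0$ satisfying*

*(a) $\sum_C p(C)\le\beta k$; and*

*(b) if $x\in X$ and $C\subseteq A(x)-x$, then one of the first $p(C)$ entries of $\Lambda(C)$ belongs to $A(x)$.*

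**Proof:** There are at most $\tau=(r+2)^c(q+1)^{(r+2)^c}$ pairs $(\pi,\sigma)$ of a profile and a context on $C$. For each pair, scan the vertices $v$ with
$$C\subseteq A(v)-v\qquad\text{and}\qquad\pi_C(v)=\pi$$
in order of non-increasing key $\kappa_{C,\sigma}(v)$. Among equal keys, vertices that are smaller in $<$ come first. Call $A(v)\setminus C$ the *petal* of $v$, and note that it contains $v$. *Keep* $v$ if its petal is disjoint from the petals of all vertices kept earlier in this scan.

The list $\Lambda(C)$ starts with the petals of the first kept vertex of every scan. It continues with the petals of the second kept vertex of every scan, and so on. Repetitions are allowed. Thus, for every $b$, the petals of the first $b$ kept vertices of any scan lie among the first $\tau cb$ entries.

Let $X$ be canonical and let $Y=\bigcup_{x\in X}A(x)$. Then $X\subseteq Y$ and $|Y|\le ck$. For $C\subseteq Y$ put
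$$b(C)=\big|\{u\in Y\setminus C \mid C+u\subseteq A(v)\text{ for some }v\in V\}\big|,$$
and for all other $C$ put $b(C)=0$. Define $p(C)=\tau c\,b(C)$. Every set counted in Lemma 1(c) can be written as $C+u$ in at most $c$ ways. Hence $\sum_Cb(C)\le c\,2^c|Y|$, which proves (a) with $\beta=\tau c^32^c$.

For (b), consider the scan for $\pi=\pi_C(x)$ and $\sigma=\sigma_C(X-x)$. The vertex $x$ occurs in it. Let $v_1,\dots,v_j$ be the vertices kept up to and including the moment when $x$ is scanned. One of their petals meets $A(x)$, because $x$ is either kept or rejected on account of such a petal. It suffices to prove that $j\le b(C)$. The petals are pairwise disjoint, so this follows if each of them meets $Y$.

Suppose that the petal of $v=v_i$ avoids $Y$. Then $v\notin X$, so $v$ is scanned strictly before $x$. Moreover $A(v)\cap A(x')\subseteq C$ for all $x'\in X$. Lemma 2 gives
$$f(X-x+v)-f(X)\ \ge\ \kappa_{C,\sigma}(v)-\kappa_{C,\sigma}(x)\ \ge\ 0 .$$
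Since $X$ is optimal, the two keys are equal and $X-x+v$ is optimal too. But then $v<x$, contradicting the assumption that $X$ is canonical. □

**Theorem 2 (Sparsification)** *Given an instance of Concave Coverage and an integer $\Delta\ge2$, one can list $2^{O(k\log\Delta/\Delta)}$ sets of $O(k\Delta^c)$ vertices each, such that every canonical solution is contained in one of them. The time per set is $\Delta^c(n+W)^{O(1)}$.*

**Proof:** Let $m=\lfloor\beta k/\Delta\rfloor$ and $\mathcal C_0=\{\emptyset\}$. For $j=0,\dots,c-1$, branch over all choices of integers $m(C)\ge0$, $C\in\mathcal C_j$, with sum at most $m$, and put
$$\mathcal C_{j+1}=\{C+u \mid C\in\mathcal C_j,\ u\text{ is among the first }\Delta(m(C)+1)\text{ entries of }\Lambda(C)\}.$$
Each branch outputs the union $R$ of all members of $\mathcal C_1,\dots,\mathcal C_c$.

We have $|\mathcal C_{j+1}|\le\Delta|\mathcal C_j|+\beta k$, and so $|\mathcal C_j|\le(\beta k+1)\Delta^j$. This bounds $|R|$ and the time per branch. If $m=0$ there is only one branch. Otherwise $m\ge\beta k/(2\Delta)$, and the number of choices at each of the $c$ levels is
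$$\binom{|\mathcal C_j|+m}{m}\le\Big(\frac{e(|\mathcal C_j|+m)}{m}\Big)^m\le \big(O(\Delta^c)\big)^m=2^{O(k\log\Delta/\Delta)}.$$

Let $X$ be canonical. By Lemma 3(a), some branch chooses $m(C)=\lfloor p(C)/\Delta\rfloor$ throughout. In this branch $\Delta(m(C)+1)>p(C)$. Fix $x\in X$ and start with $C_0=\emptyset$. Suppose that $C_j\in\mathcal C_j$ and $C_j\subseteq A(x)-x$. Then $j=|C_j|<c$, and Lemma 3(b) gives a set $C_{j+1}=C_j+u\in\mathcal C_{j+1}$ contained in $A(x)$. As $|A(x)|\le c$, this process reaches a set containing $x$. Hence $x\in R$. □

For a large constant $\Delta$ this gives $2^{\varepsilon k}$ containers of size $O_\varepsilon(k)$. We shall use $\Delta=\lceil\log k\rceil$.

### 3.3 Optimizing inside a Container

A *network* is a graph whose vertices and edges we call *nodes* and *wires*. Every wire has a finite alphabet containing a *blank* symbol. Every node has a function from the labelings of its wires to a commutative ring. The *weight* of a labeling of all wires is the product of the values of the node functions. The next lemma follows the encoding of [10, Lemma 4.5].

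**Lemma 4** *Let $K\ge16$ and $2\le\lambda\le(\log K)^{O(1)}$. Consider a network with at most $K\lambda$ nodes and at most $K\lambda$ wires, whose degrees and alphabet sizes are at most $\lambda$. The total weight of the labelings with at most $K$ non-blank wires can be computed with $2^{O(\varphi(K))}$ operations.*

**Proof:** Split the nodes into $z=\lceil K^{1/4}\rceil$ groups of size at most $\lceil K\lambda/z\rceil$. For $i\le j$, let $E_{ij}$ be the set of wires between groups $i$ and $j$. We treat separately each choice of the numbers $n_{ij}\le|E_{ij}|$ of non-blank wires in $E_{ij}$ with $\sum n_{ij}\le K$. There are at most $(K+1)^{z^2}=2^{O(\sqrt K\log K)}$ choices.

Fix one choice. For $i<j$, create a variable whose values are the labelings of $E_{ij}$ with exactly $n_{ij}$ non-blank wires. For each group $i$, create a constraint on the variables that involve $i$. Its value is the product of the node functions of the group, summed over the labelings of $E_{ii}$ with exactly $n_{ii}$ non-blank wires. The partition function is the total weight of the labelings that agree with our choice.

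The wires incident with one group have at most $2^B$ labelings, where $B=K^{3/4}(\log K)^{O(1)}$. So every constraint has width at most $B$ and can be tabulated with $2^{O(B)}$ operations. The product of all domain sizes is at most the number of labelings with at most $K$ non-blank wires, which is at most $(e\lambda)^K\lambda^K$. Every variable is in two scopes, so the total width is
$$L\le 2K\log(e\lambda^2)=O(K\log\log K).$$
Apply Theorem 1. If $L\le K^{9/10}$, the exponent is $O(K^{9/10})$. Otherwise $\log(2+L/B)=\Omega(\log K)$, and the exponent is $O(\varphi(K))$. □

Fix $R\subseteq V$. For $u\in V$, let $R(u)=\{v\in R\mid u\in A(v)\}$, sorted by increasing distance from $u$, with ties broken by $<$. For $X\subseteq R$, the *state* $s_X(u)$ is the set of the first $q$ members of $X$ in $R(u)$, or of all of them if there are fewer. Note that $u\in X$ if and only if $u\in s_X(u)$.

**Lemma 5** *For $X\subseteq R$ one can write $f(X)=\sum_{u\in V}F_u(X)$, where $F_u(X)$ is computable in polynomial time from the states $s_X(u')$, $u'\in A^+(u)$, and $F_u(X)=0$ whenever $s_X(u)=\emptyset$.*

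**Proof:** Let $\mathrm{lin}(v)$ be the sum of $\gamma_a(q)$ over the clients served by $v$. Let $h_a(j)=\sum_{i<j}(\gamma_a(i)-\gamma_a(q))$. Then $h_a(0)=0$, the function $h_a$ is constant from $q$ on, and
$$f(X)=\sum_{x\in X}\mathrm{lin}(x)+\sum_ah_a(n_a(X)).$$

Let $S_a=\bigcup_{u\in A(y_a)}s_X(u)$. We claim that $h_a(n_a(X))=h_a(n_a(S_a))$. This is clear unless some $x\in X\setminus S_a$ serves $a$. In that case let $u$ be the least vertex of a shortest path from $x$ to $y_a$. By Lemma 1(a), $u\in A(y_a)$ and $x\in R(u)$. Since $x\notin s_X(u)$, this state consists of $q$ vertices that are at least as close to $u$ as $x$ is. All of them serve $a$. So both counts are at least $q$, and the claim follows.

Let $S_a^{\le u}$ and $S_a^{<u}$ be the unions of $s_X(u')$ over the vertices $u'\in A(y_a)$ with $u'\le u$ and $u'<u$, respectively. Write $[u\in X]$ for the indicator of $u\in X$, and define
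$$F_u(X)=[u\in X]\,\mathrm{lin}(u)+\sum_{a:\ u\in A(y_a)}\Big(h_a\big(n_a(S_a^{\le u})\big)-h_a\big(n_a(S_a^{<u})\big)\Big).$$
For each client the differences telescope to $h_a(n_a(S_a))$. By Lemma 1(b), only states of vertices in $A^+(u)$ occur in $F_u$. If $s_X(u)=\emptyset$, every term vanishes. □

**Lemma 6** *If $k\le|R|\le k(\log k)^{O(1)}$, then a $k$-subset of $R$ maximizing $f$ can be found in time $2^{O(\varphi(k))}(n+W)^{O(1)}$.*

**Proof:** Let $U=\bigcup_{v\in R}A(v)$. Then $R\subseteq U$, $|U|\le c|R|$, and all states outside $U$ are empty. Put $D=\lceil c|U|\log^2k/k\rceil$. Call $u\in U$ a *hub* if $u\in A^+(v)$ for more than $D$ vertices $v\in U$. There are at most $k/\log^2k$ hubs, and every other $u\in U$ has $|R(u)|\le D$.

We guess the state $s(u)$ of every hub, in $(|R|+1)^{qk/\log^2k}=2^{O(k/\log k)}$ ways. The condition $s_X(u)=s(u)$ says that $X$ contains $s(u)$ and avoids certain other members of $R(u)$: all of them if $|s(u)|<q$, and those preceding the last member of $s(u)$ otherwise. So $X$ agrees with the guess exactly when it contains a known set $X^+$ and avoids a known set $X^-$.

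*The network.* Its nodes are the vertices of $U$. A wire goes *from $v$ to $u$* whenever $u\in A^+(v)-v$ and $u$ is not a hub. Its non-blank symbols are the pairs $(S,\xi)$ with $S\subseteq R(u)$, $|S|\le q$ and $\xi\in\{0,1\}$. In the *labeling of $X$*, this wire is blank if $s_X(v)=\emptyset$, and carries $(s_X(u),[v\in X])$ otherwise.

The function of a node $u$ is a sum over a bit $\xi_u$. The value 1 is allowed if $u\in R\setminus X^-$, and the value 0 is allowed if $u\notin X^+$. If $u$ is a hub, $s(u)$ is the guessed state. Otherwise, take the vertices $v\in R(u)-u$ whose wire to $u$ carries the bit 1, add $u$ if $\xi_u=1$, and let $s(u)$ consist of the first $q$ of these (all, if there are fewer). The term for $\xi_u$ is zero unless

1. every non-blank wire into $u$ carries the set $s(u)$; and
2. the wires out of $u$ are all blank if $s(u)=\emptyset$, and are all non-blank with bit $\xi_u$ otherwise.

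If both conditions hold, the term is $\zeta^{F_u}\eta^{\xi_u}$, where $\zeta$ and $\eta$ are indeterminates. Here $F_u=0$ if $s(u)=\emptyset$. Otherwise $F_u$ is computed by Lemma 5 from $s(u)$, the guessed states and the sets on the wires out of $u$.

*Its weight.* Consider a labeling and bits for which all terms are non-zero, and let $X=\{u\mid\xi_u=1\}$. This set agrees with the guess, so $s(u)=s_X(u)$ for all hubs. If $v\in X$, then $v\in s(v)$, and by condition 2 all wires out of $v$ carry the bit 1. If $v\notin X$, none of them does. Hence $s(u)=s_X(u)$ for the remaining nodes too. By conditions 1 and 2, the labeling is the labeling of $X$.

Conversely, every $X\subseteq R$ that agrees with the guess arises in this way exactly once, and it contributes $\zeta^{f(X)}\eta^{|X|}$.

If $|X|=k$, then at most $ck$ states are non-empty, so at most $c^2k$ wires are non-blank. The network has at most $c|U|$ wires, degrees at most $D+c$ and alphabets of size at most $1+2(D+1)^q$. So Lemma 4 applies with $K=c^2k$. In the result, the coefficient of $\zeta^j\eta^k$ counts the $k$-subsets of value $j$ that agree with the guess.

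Since $|f(X)|\le nW$, these counts can be read off when we compute in the ring
$$\mathbb Z[\zeta,\eta]\big/\big(2^{n+1},\ \zeta^{2nW+1}-1,\ \eta^{n+1}-1\big).$$
In this ring $\zeta$ is invertible and operations take polynomial time. This gives the optimal value. To find a set attaining it, add the vertices of $R$ one at a time to $X^+$ or $X^-$ so that the value is preserved. □

### 3.4 The Algorithm

**Theorem 3** *Let $\mathscr G$ be a class of bounded expansion and let $r,q$ be fixed. Concave Coverage can be solved on $\mathscr G$ in time $2^{O(k\log\log k/\sqrt{\log k})}(n+W)^{O(1)}$.*

**Proof:** We give the algorithm, then its correctness and its running time.

**Algorithm:**

> **Step 1:** Compute an order with $|\mathrm{WR}_{4r}[v]|\le c$ for all $v$, by Proposition 1.
>
> **Step 2:** List the containers of Theorem 2 for $\Delta=\lceil\log k\rceil$.
>
> **Step 3:** In every container with at least $k$ vertices, find a best $k$-subset by Lemma 6.
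>
> **Step 4:** Return the best set found.

**Correctness:** Some container includes a canonical solution. For this container Step 3 finds an optimal set.

**Time Complexity:** There are $2^{O(k\log\log k/\log k)}$ containers. Each has $O(k\log^ck)$ vertices, so Lemma 6 handles it in time $2^{O(\varphi(k))}(n+W)^{O(1)}$. □

**Corollary 1** *On every class of bounded expansion, PVC, PDS and Max $(k,n-k)$-Cut can be solved in time $2^{O(\varphi(k))}n^{O(1)}$. So can Weighted Partial-$(k,r,t)$-Center, for fixed $r$ and polynomially bounded non-negative integer weights.*

## 4 General Graphs

We now drop all assumptions on the graph and take $t$ as the parameter. Partial-$(k,r,t)$-Center is the case in which every vertex has weight 1. The following familiar exchange argument takes the place of Theorem 2.

**Lemma 7** *Let $O\subseteq V$ and $D\ge1$ be such that $|B_2(v)\cap O|\le D$ for all $v\in V$. Let $O'$ consist of $kD$ vertices of $O$ of largest degree, or of all of $O$ if it is smaller. Then some $k$-set $X$ maximizing $|N[X]|$ avoids $O\setminus O'$.*

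**Proof:** Take an optimal $X$ with the fewest vertices in $O\setminus O'$, and suppose that $x$ is one of them. Then $|O'|=kD$, so some $v\in O'$ is at distance more than 2 from every vertex of $X-x$. The set $N[v]$ is disjoint from $N[X-x]$, and $|N[v]|\ge|N[x]|$. Hence $X-x+v$ is optimal, contradicting the choice of $X$. □

**Theorem 4** *Partial-$(k,r,t)$-Center, with $r$ part of the input, can be solved on all graphs in time $2^{O(t\log\log t/\sqrt{\log t})}n^{O(1)}$.*

**Proof:** Replacing $G$ by its $r$-th power, we may assume that $r=1$. We may also assume that $1\le k<t\le n$ and that $|N[v]|<t$ for all $v$, as otherwise the answer is immediate. Let $s=\lceil\log^2t\rceil$.

If $k\le t/s$, apply Lemma 7 with $O=V$ and $D=t^2$. It leaves at most $t^3$ candidates, and we try all their $k$-subsets. There are at most $t^{3k}=2^{O(t/\log t)}$ of them. From now on let $k>t/s$.

*A container.* Start with $Z=\emptyset$. While $|Z|<t$ and some $v$ has $|N[v]\setminus Z|>s$, add $N[v]$ to $Z$. This takes at most $\lceil t/s\rceil\le k$ steps, so we answer Yes if $|Z|$ reaches $t$. Otherwise $|Z|<t$ and $|N[v]\setminus Z|\le s$ for every $v$. In particular $|N[Z]|\le t(s+1)$.

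Put $O=V\setminus N[Z]$. If $o\in B_2(v)\cap O$, then some vertex $u$ lies in $N[v]\cap N[o]$, and neither $u$ nor $o$ is in $Z$. There are at most $s$ choices for $u$, and then at most $s$ for $o$. So Lemma 7 applies with $D=s^2$. An optimal set $X$ therefore lies in $R=N[Z]\cup O'$, and $|R|\le3ts^2$.

*Reducing the degrees.* Build $X_0\subseteq X$ by repeatedly adding a vertex of $X$ that dominates more than $s$ new vertices, as long as one exists and $|N[X_0]|<t$. Then $|X_0|\le\lceil t/s\rceil$. We guess $X_0$. If $|N[X_0]|\ge t$ we are done. Otherwise $X$ is contained in
$$R_0=\{v\in R \mid |N[v]\setminus N[X_0]|\le s\}.$$
Call $y\notin N[X_0]$ *heavy* if more than $s^4$ vertices of $R_0$ dominate it. There are at most $3t/s$ heavy vertices. So some $X_1\subseteq X$ of size at most $3t/s$ dominates every heavy vertex that $X$ dominates. We guess $X_1$ too. There are $|R|^{O(t/s)}=2^{O(t/\log t)}$ guesses in all, and we consider only those that use at most $k$ vertices.

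Put $X'=X_0\cup X_1$ and $t'=t-|N[X']|$. If $t'\le0$ we are done. For $v\in R_0$, let $S_v$ consist of the vertices of $N[v]\setminus N[X']$ that are not heavy. The instance is a Yes instance if and only if, for some guess, at most $k-|X'|$ of the sets $S_v$ cover at least $t'$ vertices.

*The network.* Take a node for every set $S_v$, a node for every vertex in their union, and a wire with one non-blank symbol for every incidence. A set node has value 1 if all its wires are blank, and value $\eta$ otherwise. A vertex node has value $1$, $\zeta$ or $0$ according as it has zero, one or several non-blank wires.

A labeling of weight $\zeta^{t'}\eta^j$ assigns $t'$ distinct vertices to sets containing them, and uses $j$ sets. It has $t'\le t$ non-blank wires. There are $M\le3ts^3$ wires, and all degrees are at most $s^4$. Apply Lemma 4 with $K=t$, computing modulo $2^{M+1}$, $\zeta^{M+1}$ and $\eta^{M+1}$. We answer Yes if $\zeta^{t'}\eta^j$ has a non-zero coefficient for some $j\le k-|X'|$, and No if this fails for every guess. □

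The restriction to unit weights matters. With weights in $\{0,1\}$ the problem contains Set Cover on a universe of size $t$. For that problem, time $2^{o(t)}n^{O(1)}$ would imply FPT $=$ W[1] [17, Proposition 3.2].

## 5 Utilities That Are Not Concave

Fix any integers $\gamma(0),\dots,\gamma(q)$. Put $\gamma(i)=\gamma(q)$ for $i>q$, and let $g(j)=\sum_{i<j}\gamma(i)$. In the problem $g$-Coverage we are given a graph, an integer $k$, and non-negative integer weights $w$ and integer prices on the vertices, written in unary. The task is to maximize
$$\sum_{y\in V}w(y)\,g(|X\cap N[y]|)-\sum_{x\in X}\mathrm{price}(x)$$
over the $k$-sets $X$. As usual in such lower bounds, $o(k)$ stands for $k/\omega(k)$ with $\omega$ computable, non-decreasing and unbounded.

**Theorem 5** *Assume that FPT $\ne$ W[1]. Then $g$-Coverage can be solved in time $2^{o(k)}$ times a polynomial on every class of bounded expansion if and only if $g$ is concave.*

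**Proof:** If $g$ is concave, apply Theorem 3. Otherwise fix $i_0$ with $\delta=\gamma(i_0+1)-\gamma(i_0)>0$. We reduce from the W[1]-hard problem Multicolored Clique. As in [13, 17], the chosen vertices are written in binary.

Let $\Gamma$ be a graph with $\nu$ vertices and $h\ge2$ color classes. Give its vertices distinct names of $\ell=\lceil\log\nu\rceil$ bits. Number the pairs of classes from 1 to $P=\binom h2$, and put
$$M=P+1,\qquad L_a=4h\ell\,(M^{P+1}+M^a),\qquad k_0=h\ell+\sum_{a=1}^PL_a .$$

*A digraph.* The digraph $D$ has *bit vertices* $(i,p,b)$ for $1\le i\le h$, $1\le p\le\ell$ and $b\in\{0,1\}$. Let $uv$ be an edge of $\Gamma$ with $u$ in class $i$ and $v$ in class $j$, and let $a$ be the number of the pair $\{i,j\}$. Add a *chain* $z_1,\dots,z_{L_a}$, with arcs in both directions between consecutive vertices. For $p\le\ell$, add arcs from $z_p$ to $(i,p,u_p)$ and from $z_{L_a+1-p}$ to $(j,p,v_p)$, where $u_p$ and $v_p$ are the $p$-th bits of the names.

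Call a vertex set *closed* if no arc leaves it. We claim that $D$ has a closed set of size $k_0$ if and only if $\Gamma$ has a multicolored clique. Given a clique, take the chains of its edges and the bit vertices of its names.

Conversely, a closed set of size $k_0$ consists of whole chains and at most $2h\ell$ bit vertices. Counting modulo $4h\ell$ shows that it has exactly $h\ell$ bit vertices. If it has $m_a$ chains for the pair $a$, then
$$\sum_am_a(M^{P+1}+M^a)=PM^{P+1}+\sum_aM^a<(P+1)M^{P+1}.$$
Thus $\sum_a m_a\le P<M$, and comparing digits in base $M$ gives $m_a=1$ for all $a$. So the set contains at least one of $(i,p,0)$ and $(i,p,1)$ for all $i$ and $p$, and by counting it contains exactly one. Therefore all chosen edges that meet class $i$ meet it in the same vertex, and they form a clique.

*The instance.* The graph $G$ consists of the vertices of $D$, a set $Q$ of $i_0$ new vertices, and a vertex $y_{uv}$ for each of the $m$ arcs $uv$ of $D$. The vertex $y_{uv}$ is adjacent to $u$, to $v$ and to all of $Q$, and there are no other edges. The vertices $y_{uv}$ have weight 1, and all others have weight 0. A vertex of $D$ with in-degree $d^-$ and out-degree $d^+$ has price $\gamma(i_0)(d^-+d^+)+\delta d^+$. Let $k=k_0+i_0$.

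Suppose that $X$ contains $Q$ and no vertex $y_{uv}$, and write $x_u=[u\in X]$. Then $y_{uv}$ contributes $g(i_0)+\gamma(i_0)(x_u+x_v)+\delta x_ux_v$. With all remaining prices zero, the value of $X$ is therefore
$$m\,g(i_0)-\delta\sum_{\text{arcs }uv}x_u(1-x_v).$$
Let $T$ be a polynomially bounded integer exceeding the absolute value of the objective on all vertex sets. Now give price $-2T$ to the vertices of $Q$ and price $2T$ to the vertices $y_{uv}$. A $k$-set has value at least $2Ti_0+m\,g(i_0)$ exactly when it consists of $Q$ and a closed set of size $k_0$.

*Bounded expansion.* Order $Q$ first, then the bit vertices, then the rest. Let $H=G-Q$, and let $H'$ be $H$ without the bit vertices. For $j\ge1$, a member of $\mathrm{WR}_j[v]$ is of one of three kinds: a vertex of $Q$, a bit vertex within distance $j$ of $v$ in $H$, or a vertex within distance $j$ of $v$ in $H'$. As $H'$ has maximum degree at most 5, there are at most $6^j$ of the last kind.

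To count the second kind, give position $p$ to $(i,p,b)$, position $\min(p,L_a+1-p,\ell)$ to $z_p$, and the position of $u$ to $y_{uv}$. Adjacent vertices of $H$ differ in position by at most 1. Bit vertices of different classes are at distance at least $\min_aL_a-2\ell\ge h$ in $H$. So the bit vertices in a ball of radius $j$ have at most $2j+1$ positions, and they belong to a single class unless $h\le2j$. Hence
$$|\mathrm{WR}_j[v]|\le i_0+4j(2j+1)+6^j .$$
By Proposition 1, the graphs we construct form a class of bounded expansion.

Finally, $k\le\alpha(h)\ell$ and the instance has size $(\alpha(h)\nu)^{O(1)}$, for a computable function $\alpha$. If $\omega(k)\ge\alpha(h)$, then $2^{k/\omega(k)}\le2^\ell\le2\nu$. Otherwise $k$ is bounded by a computable function of $h$. So a subexponential algorithm on this class would place Multicolored Clique in FPT. □

## 6 Conclusion

We have shown that partial covering is subexponential in $k$ on all classes of bounded expansion, and that this depends on concavity. The unweighted center problem is subexponential in $t$ on all graphs. Several questions remain open.

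Our bound in $k$ does not extend to all nowhere dense classes, or to all classes of bounded local treewidth, because the count in Lemma 1(c) can be superlinear there. Is PDS solvable in time $2^{o(k)}n^{O(1)}$ on these classes?

For arbitrary set systems, time $2^{o(t)}$ times a fixed polynomial is impossible unless FPT $=$ W[1]. This does not exclude time $(1+\varepsilon)^t$ times a polynomial whose degree depends on $\varepsilon$. We were not able to obtain such an algorithm for Partial Set Cover. Does one exist?
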